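\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\A}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\fs}{f^{\sharp}}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Exact Bistatic Inversion]{Exact Inversion and Global Stability in
Bistatic Imaging along a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linearized scattering operator of bistatic radar and seismic
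imaging when the transmitter and receiver move on a common line. For a
constant offset we prove an exact filtered backprojection formula and a
Plancherel theorem. For Lipschitz motions in the same direction we prove a
two-sided estimate, with no remainder term, between the $L^2$ norm of the
visible part of the scene and an $H^{1/2}$ norm of the data. We also find the
null space for all motions with constant velocities, including opposite
directions.
\end{abstract}

\maketitle

\section{Introduction}

In synthetic aperture radar (SAR) and in reflection seismology, a medium is
imaged from echoes recorded by a moving transmitter and receiver. Under the
Born approximation the echoes are integrals of the reflectivity over spheroids
with foci at the two antennas. If the antennas coincide, the spheroids are
spheres, and exact inversion formulas are classical \cite{And,Faw}. A standard
alternative is the common offset geometry, in which one antenna follows the
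other at a fixed distance.

The common offset operator is well understood microlocally. Beylkin \cite{Bey}
constructed asymptotic inverses for general acquisition geometries. Krishnan
and Quinto \cite{KQ} proved that the SAR operator has a fold and a blowdown
over the ground track, and that its normal operator adds a mirror image as
strong as the true one. Antennas with a common midpoint or with different
constant speeds were treated in \cite{AFKNQ1,AFKNQ2}, where further artifacts
were found for opposite directions. Grathwohl, Kunstmann, Quinto and Rieder
\cite{GKQR1,GKQR2} developed imaging operators for the three-dimensional seismic
problem. These methods recover singularities. Exact formulas are available for
ellipsoids of fixed eccentricity \cite{Moon}, whose foci separate as the travel
time grows. To our knowledge, exact inversion for a fixed nonzero offset has
remained an open problem.

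The closest earlier work is the theory of dip moveout and offset continuation
\cite{BLR,Hale,Fom}, which has also been used in radar \cite{DMR}. It converts
bistatic data to monostatic data. The logarithmic time variable, the
Euler--Poisson--Darboux equation and the Bessel multiplier used below all
appear in Fomel's paper \cite{Fom}, where they are related to reflection data
by high-frequency asymptotics.

In this paper we show that this relation is exact for the Born operator, and we
use it to solve the inversion problem. We then let the offset vary. If the
antennas move in the same direction with comparable speeds, we obtain a global
two-sided stability estimate. Its constants depend only on the bound for the
speed ratio and on the relative width of the swath. The motion need only be
Lipschitz, so the operator lies outside the calculus of Fourier integral
operators.

We take from \cite{KQ} the idea of computing in prolate spheroidal coordinates
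attached to the two antennas. There the coordinates yield identities for the
derivatives of the phase. Here they yield an identity for the whole kernel,
amplitude included. As a consequence, the data solve a Klein--Gordon equation
in midpoint and offset, and the conserved charge of that equation measures the
scene. The argument requires collinear antennas and the geometric spreading of
isotropic antennas in three dimensions. We do not treat curved paths, beam
patterns, or the planar transform with arc length measure.

The paper is organized as follows. Section \ref{sec:prelim} describes the model
and fixes notation. Section \ref{sec:reduction} expresses bistatic data in
terms of monostatic data. The inversion formulas are in Theorem
\ref{thm:inversion} of Section \ref{sec:inversion}. Section \ref{sec:variable}
contains the stability estimate, Theorem \ref{thm:stability}, and the results
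on the null space, Theorem \ref{thm:null}. Two computations are deferred to the
Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The linearized scattering model}

Let $\ell$ be the $x_1$-axis in $\R^3$, and write
\[
z=\sqrt{x_2^2+x_3^2},\qquad r_s=|x-(s,0,0)|.
\]
The antennas are at $(a,0,0)$ and $(b,0,0)$, with midpoint $m=(a+b)/2$ and
half-offset $\A=(b-a)/2$. We take the wave speed to be $1$. Up to a convolution
in $t$ determined by the transmitted waveform, the Born approximation to the
field scattered by a reflectivity $f$ is \cite{KQ,GKQR1}
\begin{equation}\label{eq:F}
Ff(a,b,t)=\int \frac{\delta(t-r_a-r_b)}{r_ar_b}\,f(x)\D x.
\end{equation}

\begin{definition}
An \emph{admissible scene} is a finite complex Borel measure on $\R^3$, written
$f(x)\D x$, which vanishes on $\{z<h\}$ for some $h>0$.
\end{definition}

For an admissible scene, \eqref{eq:F} is a measure in $t$. We also consider
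$f\in L^2(\R^3)$. Let $\fs$ be the average of $f$ over rotations about $\ell$.
Since $Ff=F\fs$, only $\fs$ can be recovered from antennas on $\ell$. Its
Fourier transform at $(\xi,\xi_2,\xi_3)$, with $\eta^2=\xi_2^2+\xi_3^2$, is
\[
\wh{\fs}(\xi,\eta)=\int e^{-\I\xi x_1}J_0(\eta z)f(x)\D x.
\]

In SAR the scene lies on the ground, so $f=V(x_1,x_2)\delta(x_3+h)$. Let $V_e$
be the part of $V$ that is even in $x_2$. Then $\fs=0$ for $z<h$, and the
relation $z\D z=x_2\D x_2$ gives
\begin{equation}\label{eq:SAR}
\fs(x_1,x_2,-h)=\frac{V_e(x_1,x_2)}{\pi|x_2|},\qquad
\|\fs\|_{L^2(\R^3)}^2=\frac1\pi\int_{\R^2}\frac{|V_e|^2}{|x_2|}\D x_1\D x_2.
\end{equation}
Thus recovering $\fs$ is the same as recovering $V_e$. This determines $V$ if
$V$ is supported on one side of the ground track.

\subsection{Spheroidal coordinates and logarithmic time}

For $p>0$ put $A=\sqrt{p^2+\A^2}$ and
\begin{equation}\label{eq:coords}
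x_1=m+A\cos\theta,\qquad (x_2,x_3)=p\sin\theta\,(\cos\psi,\sin\psi).
\end{equation}
For $\A>0$ these are the coordinates of \cite{KQ}, with $p=\A\sinh\rho$. We have
\[
r_a=A+\A\cos\theta,\qquad r_b=A-\A\cos\theta,\qquad
\D x=r_ar_b\sin\theta\D A\D\theta\D\psi.
\]
Therefore $Ff(a,b,2A)=\frac12\iint f\sin\theta\D\theta\D\psi$. We record the
data in the equivalent form
\begin{equation}\label{eq:u}
u(m,\A,\tau)=\frac{p}{2\pi}\,Ff\bigl(a,b,2\sqrt{p^2+\A^2}\bigr),
\qquad \tau=\log p^2.
\end{equation}
Since $p^{-1}(r_a^{-1}+r_b^{-1})\D x=2\sin\theta\D p\D\theta\D\psi$, we obtain
\begin{equation}\label{eq:pairing}
\int u(m,\A,\tau)G(\tau)\D\tau=\frac1{4\pi}\int
\frac{G(\log p^2)}{p}\Bigl(\frac1{r_a}+\frac1{r_b}\Bigr)f(x)\D x.
\end{equation}
On the right, $p$ is the function of $x$ given by
$p^2=\frac14(r_a+r_b)^2-\A^2$. Note that $p\ge z$.

If the half-offset is a continuous function $\A(m)$, the measured data are
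\[
Uf(m,\tau)=u(m,\A(m),\tau).
\]
By \eqref{eq:pairing}, $U$ is continuous from $L^2(\R^3)$ to
$L^1_{\mathrm{loc}}(\R^2)$. Hence the extensions of $U$ by density made below
agree with the actual data.

\subsection{Bessel functions and Sobolev spaces}

For $\re\nu>-1/2$ let $N_\nu^{-1}=\int_{-1}^1(1-v^2)^{\nu-1/2}\D v
=\sqrt\pi\,\Gamma(\nu+\frac12)/\Gamma(\nu+1)$. Poisson's formula \cite{Wat}
states that
\begin{equation}\label{eq:j}
j_\nu(y):=N_\nu\int_{-1}^1e^{\I yv}(1-v^2)^{\nu-1/2}\D v
=\Gamma(\nu+1)\Bigl(\frac2{|y|}\Bigr)^{\nu}J_\nu(|y|)
\end{equation}
for real $y\ne0$. Throughout, $\om$ is real and $\mu=(\om^2+1/4)^{1/2}$. The
following elementary facts are proved in the Appendix.

\begin{lemma}\label{lem:bessel}
Let $\om\neq0$. For $y>0$ put $Y=y^{1/2+\I\om}j_{\I\om}(y)$ and
$\lambda=(1+\mu^2/y^2)^{1/2}$. Then $Y''+\lambda^2Y=0$ and, with an absolute
constant $C$,
\[
0<|j_{\I\om}(y)|\le\sqrt2,\qquad \lambda|Y|^2+\lambda^{-1}|Y'|^2\le C\mu.
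\]
\end{lemma}

We write $\|\cdot\|$ for $L^2$ norms. The space $H^s_\mu$ is $H^s(\R)$ with the
norm $\|(\mu^2-\partial^2)^{s/2}\,\cdot\,\|$. These are weighted $L^2$ spaces on
the Fourier side, so interpolation between them is uniform in $\mu$.

\section{Reduction to monostatic data}\label{sec:reduction}

Let $f$ be admissible and $\re\nu>-1/2$. Using \eqref{eq:pairing}, define
\begin{align}
D_\nu(m,\A)&=\frac12\int u(m,\A,\tau)e^{-\nu\tau}\D\tau
=\frac1{8\pi}\int p^{-2\nu-1}\Bigl(\frac1{r_a}+\frac1{r_b}\Bigr)f(x)\D x,
\label{eq:D}\\
\vp_\nu(s)&=D_\nu(s,0)=\frac1{4\pi}\int r_s^{-2\nu-2}f(x)\D x.\label{eq:phi}
\end{align}
The function $\vp_\nu(s)$ is holomorphic in $\nu$, and in $s$ for $|\im s|<h$.
It and its derivatives in $s$ belong to $L^1(\R)\cap L^2(\R)$. Moreover
$\vp_{\I\om}$ is bounded in $L^1\cap L^2$ uniformly in $\om$.

\begin{proposition}\label{prop:segment}
For all real $m$ and $\A$,
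\begin{equation}\label{eq:segment}
D_\nu(m,\A)=N_\nu\int_{-1}^1\vp_\nu(m+\A v)(1-v^2)^{\nu-1/2}\D v.
\end{equation}
\end{proposition}

\begin{proof}
In the Appendix we use the coordinates \eqref{eq:coords} to show that, for
$x\notin\ell$,
\begin{equation}\label{eq:key}
N_\nu\int_{-1}^1 r_{m+\A v}^{-2\nu-2}\,(1-v^2)^{\nu-1/2}\D v
=\frac{p^{-2\nu-1}}2\Bigl(\frac1{r_a}+\frac1{r_b}\Bigr).
\end{equation}
Integrate this against $f/4\pi$. Fubini's theorem applies because $r_s\geq h$
on the support of $f$.
\end{proof}

Next we put the classical Fourier inversion of monostatic data (compare
\cite{And,Faw}) in terms of $\vp_{\I\om}$. Let
\[
\gamma(\om)=\Gamma(1+2\I\om)\cosh\pi\om,\qquad\text{so that}\quad
|\gamma(\om)|^2=\pi\om\coth\pi\om.
\]

\begin{proposition}\label{prop:mono}
If $f$ is admissible, $\eta>0$ and $k=\sqrt{\xi^2+\eta^2}$, then
\begin{equation}\label{eq:monoinv}
\wh{\fs}(\xi,\eta)=\lim_{\epsilon\to0^+}\frac4{\pi k}\int
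e^{-\epsilon\om^2}\gamma(\om)k^{-2\I\om}\,\wh{\vp_{\I\om}}(\xi)\D\om.
\end{equation}
If $f\in C_0^\infty(\R^3\setminus\ell)$, then
\begin{equation}\label{eq:monoiso}
\|\fs\|^2=\frac8\pi\int\om\coth(\pi\om)\,\|\vp_{\I\om}\|^2\D\om.
\end{equation}
\end{proposition}

\begin{proof}
Put $S(s,k)=(4\pi)^{-1}\int r_s^{-1}\sin(kr_s)f(x)\D x$. The function
$\sin(k|x|)/(k|x|)$ is the mean of the plane waves of frequency $k$. Hence
\begin{equation}\label{eq:S}
S(s,k)=\frac1{8\pi}\int_{-k}^k e^{\I\xi s}\,
\wh{\fs}\bigl(\xi,\sqrt{k^2-\xi^2}\bigr)\D\xi.
\end{equation}
Euler's integral gives
$\int_0^\infty e^{-\delta y}y^{2\I\om}\sin y\D y\to\gamma(\om)$ as
$\delta\to0^+$, with a polynomial bound in $\om$ that is uniform in $\delta$.
Let $G_\epsilon(\tau)=(4\pi\epsilon)^{-1/2}e^{-\tau^2/4\epsilon}$. Fourier
inversion in $\log y^2$, followed by the limit $\delta\to0^+$, shows that
\[
\frac1\pi\int e^{-\epsilon\om^2}\gamma(\om)y^{-2\I\om}\D\om
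=\int G_\epsilon(\tau)\,ye^{\tau/2}\sin(ye^{\tau/2})\D\tau.
\]
Take $y=kr_s$ and integrate against $f/(4\pi r_s^2)$. With
$k_\tau=ke^{\tau/2}$, the result is
\begin{equation}\label{eq:gauss}
\frac1\pi\int e^{-\epsilon\om^2}\gamma(\om)k^{-2\I\om}\vp_{\I\om}(s)\D\om
=\int G_\epsilon(\tau)\,k_\tau S(s,k_\tau)\D\tau.
\end{equation}
Both integrals converge absolutely in $L^2(\D s)$, so we may take Fourier
transforms in $s$. By \eqref{eq:S} the right side becomes
\[
\frac14\int_{k_\tau>|\xi|}G_\epsilon(\tau)\,k_\tau\,
\wh{\fs}\bigl(\xi,\sqrt{k_\tau^2-\xi^2}\bigr)\D\tau.
\]
Both transforms are continuous in $\xi$, so they agree everywhere. Since
$\wh{\fs}$ is bounded and continuous, letting $\epsilon\to0$ proves
\eqref{eq:monoinv}.

For $f\in C_0^\infty(\R^3\setminus\ell)$, formula \eqref{eq:S} and
$k\D k=\eta\D\eta$ give
\[
\iint|kS(s,k)|^2\D s\,\frac{\D k}{k}
=\frac1{32\pi}\iint|\wh{\fs}(\xi,\eta)|^2\eta\D\eta\D\xi=\frac\pi8\|\fs\|^2.
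\]
The squared norm of the left side of \eqref{eq:gauss} in $L^2(\D s\D k/k)$ is
$\pi^{-1}\int e^{-2\epsilon\om^2}|\gamma|^2\|\vp_{\I\om}\|^2\D\om$. The right
side tends to $kS$ in that space, which proves \eqref{eq:monoiso}.
\end{proof}

By \eqref{eq:monoiso}, the map $f\mapsto\vp_{\I\om}(s)$ extends continuously to
$L^2(\R^3)$, and \eqref{eq:monoiso} remains true there.

\section{Image reconstruction for a constant offset}\label{sec:inversion}

In this section $\A>0$ is fixed. We write
\[
\wh{Uf}(\xi,\om)=\int e^{-\I\xi m}\int e^{-\I\om\tau}Uf(m,\tau)\D\tau\D m,
\qquad
K(\xi,\om)=\frac{\cosh\pi\om}{|J_{\I\om}(\A|\xi|)|^2}.
\]
By Lemma \ref{lem:bessel}, $K$ is finite when $\xi\om\ne0$. Let $K_R$ be the
Fourier multiplier on $L^2(\R^2)$ with symbol $\min(K,R)$.

\begin{theorem}\label{thm:inversion}
\begin{enumerate}[(a)]
\item The operator $U:L^2(\R^3)\to L^2(\R^2)$ is bounded. For every
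$f\in L^2(\R^3)$,
\begin{equation}\label{eq:plancherel}
\|\fs\|^2=\frac1{\pi^3}\iint K(\xi,\om)\,|\wh{Uf}(\xi,\om)|^2\D\xi\D\om,
\end{equation}
and, with convergence in $L^2(\R^3)$,
\begin{equation}\label{eq:fbp}
\fs(x)=\lim_{R\to\infty}\frac1{\pi^2}\int
\frac{(K_RUf)(m,\log p^2)}{p}
\Bigl(\frac1{r_{m-\A}}+\frac1{r_{m+\A}}\Bigr)\D m.
\end{equation}
\item If $f$ is admissible, $\xi\neq0$, $\eta>0$ and $k=\sqrt{\xi^2+\eta^2}$,
then
\begin{equation}\label{eq:fourier}
\wh{\fs}(\xi,\eta)=\lim_{\epsilon\to0^+}\frac2{\sqrt\pi\,k}\int
e^{-\epsilon\om^2}\Bigl(\frac{2\A|\xi|}{k^2}\Bigr)^{\I\om}
\frac{\wh{Uf}(\xi,\om)}{\Gamma(\frac12-\I\om)\,J_{\I\om}(\A|\xi|)}\D\om.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For admissible $f$, equations \eqref{eq:j}, \eqref{eq:D} and
\eqref{eq:segment} give
\begin{equation}\label{eq:multiplier}
\wh{Uf}(\xi,\om)=2j_{\I\om}(\A\xi)\,\wh{\vp_{\I\om}}(\xi).
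\end{equation}
By Lemma \ref{lem:bessel} we may divide by $j_{\I\om}$ when $\om\ne0$. The
duplication and reflection formulas for $\Gamma$ show that
\[
\frac{\gamma(\om)}{j_{\I\om}(y)}
=\frac{\sqrt\pi\,(2y)^{\I\om}}{\Gamma(\frac12-\I\om)J_{\I\om}(y)},\qquad y>0.
\]
Substitution in \eqref{eq:monoinv} proves (b).

Since $|j_{\I\om}|\le\sqrt2$ and $\om\coth\pi\om\ge1/\pi$, it follows from
\eqref{eq:monoiso} and \eqref{eq:multiplier} that $U$ is bounded. By density,
\eqref{eq:multiplier} holds for $f\in L^2$. We have
$|\Gamma(1+\I\om)|^2=\pi\om/\sinh\pi\om$, and so
\[
\frac{\om\coth\pi\om}{|j_{\I\om}(\A\xi)|^2}=\frac{K(\xi,\om)}{\pi}.
\]
Thus \eqref{eq:monoiso} becomes \eqref{eq:plancherel}. In other words, the
operator $Bf=\pi^{-3/2}K^{1/2}\wh{Uf}$ satisfies $B^*Bf=\fs$. Multiplication by
$\min(1,R/K)$ tends strongly to the identity. Therefore
\[
\frac4\pi U^*K_RUf=B^*\min(1,R/K)\,Bf\longrightarrow\fs.
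\]
Reading off $U^*$ from \eqref{eq:pairing} gives \eqref{eq:fbp}.
\end{proof}

By \eqref{eq:SAR}, formula \eqref{eq:fourier} recovers $V_e$ for every
$V\in L^1(\R^2)$. No neighborhood of the ground track has to be removed. In the
seismic problem the midpoints fill the plane $x_3=0$, and the whole scene is
recovered.

\begin{corollary}\label{cor:seismic}
Let $f$ be a finite measure supported in $\{x_3\le-h\}$, $h>0$. Let
$\Phi_y(\xi,\eta)$ be the right side of \eqref{eq:fourier}, computed from the
common offset data on the line $\{x_2=y,\ x_3=0\}$. For $\xi_1\ne0$ and
$\xi_3>0$,
\[
\wh f(\xi_1,\xi_2,\xi_3)+\wh f(\xi_1,\xi_2,-\xi_3)
=\xi_3\lim_{\delta\to0^+}\int e^{-\delta y^2-\I y\xi_2}\,
\Phi_y\Bigl(\xi_1,\sqrt{\xi_2^2+\xi_3^2}\Bigr)\D y.
\]
The inverse Fourier transform of the left side, which is even in $\xi_3$,
equals $f$ on $\{x_3<0\}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:inversion}(b) to a translate of $f$. With
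$\zeta=\sqrt{\eta^2-\xi_2^2}$,
\begin{align*}
\Phi_y(\xi_1,\eta)&=\frac1{2\pi}\int_0^{2\pi}e^{\I y\eta\cos\psi}
\wh f(\xi_1,\eta\cos\psi,\eta\sin\psi)\D\psi\\
&=\frac1{2\pi}\int_{-\eta}^\eta e^{\I y\xi_2}\,
\frac{\wh f(\xi_1,\xi_2,\zeta)+\wh f(\xi_1,\xi_2,-\zeta)}{\zeta}\D\xi_2.
\end{align*}
The last quotient is integrable, and continuous for $|\xi_2|<\eta$. Fourier
inversion gives the formula. Its left side is the transform of the sum of $f$
and the mirror image of $f$, which lies in $\{x_3\ge h\}$.
\end{proof}

\begin{example}
For $\A>0$, injectivity fails in the class of all smooth functions even in
$x_3$. If $\zeta\in\mathbb C^3$ and $\zeta\cdot\zeta=0$, then
$A^2\zeta_1^2+p^2(\zeta_2^2+\zeta_3^2)=\A^2\zeta_1^2$. By \eqref{eq:coords}, the
data of $e^{\I\zeta\cdot x}$ therefore contain the factor
$\sin(\A\zeta_1)/(\A\zeta_1)$. So the function
$e^{\I\pi x_1/\A}\cosh(\pi x_3/\A)$ has zero data for all midpoints and times.
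\end{example}

\section{Transmitter and receiver with variable speeds}\label{sec:variable}

When the offset varies, the Fourier transform in $m$ no longer diagonalizes the
problem. We use a conservation law in its place.

\subsection{A conserved charge}

Fix $\om\ne0$. For $\vp\in C^\infty(\R)$ define
\begin{equation}\label{eq:w}
D(m,\A)=N_{\I\om}\int_{-1}^1\vp(m+\A v)(1-v^2)^{\I\om-1/2}\D v,\qquad
w=\A^{1/2+\I\om}D.
\end{equation}
If $\vp$ has compact support, then for $\A>0$
\begin{equation}\label{eq:what}
\wh w(\xi,\A)=|\xi|^{-1/2-\I\om}\,Y(\A|\xi|)\,\wh\vp(\xi).
\end{equation}
Lemma \ref{lem:bessel} shows that $w$ solves the Klein--Gordon equation
\begin{equation}\label{eq:KG}
w_{\A\A}-w_{mm}+\mu^2\A^{-2}w=0,\qquad\A>0.
\end{equation}
The same is true for all smooth $\vp$, since $D(m,\A)$ involves $\vp$ only on
$[m-\A,m+\A]$. The coefficients of \eqref{eq:KG} are real, so the usual charge
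form
\begin{equation}\label{eq:Q}
\begin{aligned}
Q&=\im(\bar ww_\A)\D m+\im(\bar ww_m)\D\A\\
 &=\bigl(\om|D|^2+\A\im(\bar DD_\A)\bigr)\D m+\A\im(\bar DD_m)\D\A
\end{aligned}
\end{equation}
is closed. It is smooth up to $\A=0$, where it equals $\om|\vp|^2\D m$. It
vanishes wherever $D$ does.

\subsection{Motion in the same direction}

Assume that $\A(m)$ is defined on $\R$ and satisfies
\begin{equation}\label{eq:lip}
|\A(m)-\A(m')|\le L|m-m'|,\quad L<1,\qquad \A(m)\neq0\ \text{ for a.e. } m.
\end{equation}
Since $\D b/\D a=(1+\A')/(1-\A')$, the Lipschitz condition says that the
antennas move in the same direction with speed ratio at most $(1+L)/(1-L)$.
They may overtake each other or drift arbitrarily far apart. In this subsection
$C$ denotes constants that depend only on $L$.

Put $g=|\A|$. On each component $\mathcal J$ of $\{g>0\}$ introduce a variable
$\sigma$ by $\D\sigma=\D m/g(m)$. Because $g$ is Lipschitz and vanishes at any
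finite endpoint of $\mathcal J$, this variable ranges over all of $\R$. We
measure the data by
\[
\|Uf\|_*^2=\sum_{\mathcal J}
\bigl\|g^{1/2}\,Uf\bigr\|^2_{H^{1/2}(\R^2_{\sigma,\tau})}.
\]
For constant $\A$ this is equivalent to the $H^{1/2}$ norm in $(m,\tau)$.

By \eqref{eq:lip}, $g(s)\ge(1-L)g(m)$ whenever $|s-m|\le g(m)$. Hence, for
$m\in\mathcal J$,
\begin{equation}\label{eq:local}
|s-m|\le g(m)\quad\Longrightarrow\quad s\in\mathcal J
\ \text{ and }\ |\sigma(s)-\sigma(m)|\le(1-L)^{-1}.
\end{equation}
Also $|\partial_\sigma\log g|\le L$. With $D$ as in \eqref{eq:w}, write
$E_\om\vp(m)=D(m,g(m))$.

\begin{proposition}\label{prop:E}
Let $\om\ne0$ and $\vp\in C^\infty(\R)\cap L^2(\R)$. For each component
$\mathcal J$, with the Sobolev norm taken in the variable $\sigma$,
\begin{equation}\label{eq:E}
\frac{\om^2}{C\mu}\|\vp\|_{L^2(\mathcal J)}^2\le
\|g^{1/2}E_\om\vp\|_{H^{1/2}_\mu}^2\le C\mu\|\vp\|_{L^2(\mathcal J)}^2.
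\end{equation}
\end{proposition}

\begin{proof}
For a solution $w$ of \eqref{eq:KG}, denote its Cauchy data on the curve
$\A=g(m)$ by
\[
w_0=w(m,g(m)),\qquad w_1=g(m)\,(w_\A+g'w_m)(m,g(m)).
\]
We regard them as functions of $\sigma$. We first estimate them when the offset
is bounded above and below.

\begin{lemma}\label{lem:energy}
Suppose that $1\le g\le C$ on $\R$. Let $w$ solve \eqref{eq:KG} for $\A\geq1$,
with Cauchy data on $\A=1$ in $\bigcap_sH^s(\R)$. Then, uniformly in $\mu$,
\[
\|w_0\|_{H^{1/2}_\mu}+\|w_1\|_{H^{-1/2}_\mu}\le
C\Bigl(\|w(\cdot,1)\|_{H^{1/2}_\mu}+\|w_\A(\cdot,1)\|_{H^{-1/2}_\mu}\Bigr).
\]
\end{lemma}

\begin{proof}
Such a solution is obtained from its data by solving an ordinary differential
equation for $\wh w(\xi,\cdot)$, and it remains in every $H^s$. The energy
density $e=|w_\A|^2+|w_m|^2+\mu^2\A^{-2}|w|^2$ satisfies
\[
\partial_\A e-2\partial_m\re(\bar w_\A w_m)=-2\mu^2\A^{-3}|w|^2\le0.
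\]
Integrating over $1\le\A\le g(m)$ gives
\begin{equation}\label{eq:energy}
(1-L)\int e(m,g(m))\D m\le\int e(m,1)\D m.
\end{equation}
Thus the map $P:(w,w_\A)|_{\A=1}\mapsto(w_0,w_1)$ has norm at most $C$ on
$H^1_\mu\times L^2$.

Now write $w=(\mu+\partial_m)q$. Then $q$ also solves \eqref{eq:KG}. On $\A=1$,
the norm of its data in $H^1_\mu\times L^2$ equals the norm of the data of $w$
in $L^2\times H^{-1}_\mu$. On the curve we have $w_0=\mu q+q_m$. Using
$q_{mm}=q_{\A\A}+\mu^2\A^{-2}q$, we also have
\[
w_1=\mu g\,(q_\A+g'q_m)+\mu^2g'g^{-1}q
+\frac{\D}{\D\sigma}\bigl[q_\A(m,g(m))\bigr].
\]
By \eqref{eq:energy} applied to $q$, the map $P$ has norm at most $C$ on
$L^2\times H^{-1}_\mu$. Interpolation proves the lemma.
\end{proof}

Returning to the proposition, let $\vp\in C_0^\infty(\mathcal J)$ and define $w$
by \eqref{eq:w}. We claim that
\begin{equation}\label{eq:forward}
\|w_0\|_{H^{1/2}_\mu}^2+\|w_1\|_{H^{-1/2}_\mu}^2\le C\mu\|\vp\|^2.
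\end{equation}

Suppose first that $\vp$ is supported where $|\sigma-n|\le1$, for an integer
$n$. By \eqref{eq:local}, $w_0$ and $w_1$ are supported in the interior of
$I=\{|\sigma-n|\le2+(1-L)^{-1}\}$. Both sides of \eqref{eq:forward} scale in the
same way under dilations of $(m,\A)$. We may therefore assume $\min_Ig=1$, and
then $g\le C$ on $I$. Replace $g$ outside $I$ by its values at the endpoints of
$I$. The Cauchy data still vanish outside $I$, because $m\pm g(m)$ are
increasing. Now Lemma \ref{lem:energy} applies. Since
$(\mu^2+\xi^2)^{1/2}=|\xi|\lambda(|\xi|)$, formula \eqref{eq:what} and Lemma
\ref{lem:bessel} give
\[
\|w(\cdot,1)\|_{H^{1/2}_\mu}^2+\|w_\A(\cdot,1)\|_{H^{-1/2}_\mu}^2
=\frac1{2\pi}\int\Bigl(\lambda|Y|^2+\frac{|Y'|^2}{\lambda}\Bigr)
|\wh\vp|^2\D\xi\le C\mu\|\vp\|^2.
\]
This proves \eqref{eq:forward} for such $\vp$.

In general, split $\vp$ by a smooth nonnegative partition of unity subordinate
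to the intervals $|\sigma-n|<1$. The squared norms of the pieces add up to at
most $\|\vp\|^2$. Choose a fixed $\chi\in C_0^\infty(\R)$ such that
$\chi(\sigma-n)=1$ on the support of the Cauchy data of the $n$th piece. The map
$(h_n)\mapsto\sum\chi(\sigma-n)h_n$ is bounded from $\ell^2(H^s_\mu)$ to
$H^s_\mu$, uniformly in $\mu\geq1/2$. This follows from the Leibniz rule for
$s=1$, from the same rule for the adjoint map for $s=-1$, and from interpolation
for $s=\pm1/2$. Summing the pieces proves \eqref{eq:forward}.

By \eqref{eq:local}, the form $Q$ has compact support in the region
$m\in\mathcal J$, $0\le\A\le g(m)$. Stokes' theorem and \eqref{eq:forward} give
\[
|\om|\,\|\vp\|^2=\Bigl|\im\int\bar w_0w_1\D\sigma\Bigr|
\le C\mu^{1/2}\|\vp\|\,\|w_0\|_{H^{1/2}_\mu}.
\]
So \eqref{eq:E} holds with $w_0=g^{\I\om}g^{1/2}E_\om\vp$ in the middle term.
Multiplication by $g^{\pm\I\om}$ is uniformly bounded on $L^2$ and $H^1_\mu$,
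hence on $H^{1/2}_\mu$. This proves \eqref{eq:E} for
$\vp\in C_0^\infty(\mathcal J)$.

Finally, multiply a general $\vp$ by cutoffs that exhaust $\mathcal J$. By the
upper bound, the resulting functions $g^{1/2}E_\om\vp$ converge in
$H^{1/2}_\mu$. By \eqref{eq:local}, they eventually agree with the original one
on each compact set. Hence \eqref{eq:E} passes to the limit.
\end{proof}

\begin{theorem}\label{thm:stability}
Assume \eqref{eq:lip}, and let $f\in L^2(\R^3)$.
\begin{enumerate}[(a)]
\item We have $\|Uf\|_*\le C\|\fs\|$, and $Uf=0$ if and only if $\fs=0$.
\item Let $0<h<H$ and let $f$ vanish for $z<h$. Suppose that either $f$
vanishes for $z>H$, or $|\A|\le H$ on $\R$. Then
\[
\|\fs\|\le C'\|Uf\|_*,
\]
where $C'$ depends only on $L$ and $H/h$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $f=\fs$. Let $f\in C_0^\infty(\R^3\setminus\ell)$. By Proposition
\ref{prop:segment}, the Fourier transform of $Uf$ in $\tau$ is
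$2E_\om\vp_{\I\om}$. Sum \eqref{eq:E} over the components $\mathcal J$, which
cover almost all of $\R$, and integrate in $\om$. We get
\begin{equation}\label{eq:twosided}
\frac1C\int\frac{\om^2}{\mu}\|\vp_{\I\om}\|^2\D\om\le\|Uf\|_*^2
\le C\int\mu\|\vp_{\I\om}\|^2\D\om.
\end{equation}
Since $\om\coth\pi\om$ is comparable to $\mu$, the last integral is comparable
to $\|f\|^2$ by \eqref{eq:monoiso}. Thus \eqref{eq:twosided} extends to $L^2$ by
density, and (a) follows.

For (b) we must control small $\om$, and by density we may again take $f$ smooth
and compactly supported. Write $x'=(x_2,x_3)$. If $f$ vanishes for $z>H$, then
$\int r_s^{-2}\D s=\pi/z$ and the inequalities of Young and Cauchy--Schwarz give
\[
\|\vp_{\I\om}\|\le\frac14\int_{h\le z\le H}\frac{\|f(\cdot,x')\|}{z}\D x'
\le C\bigl(\log(H/h)\bigr)^{1/2}\|f\|.
\]
Suppose instead that $g\le H$, and let $|\om|\le1$. By \eqref{eq:w},
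$|E_\om\vp(m)-\vp(m)|\le C\int_{m-H}^{m+H}|\vp'|$. Also
$|\partial_sr_s^{-2-2\I\om}|\le Cr_s^{-3}$. Hence
\[
\|E_\om\vp_{\I\om}-\vp_{\I\om}\|\le CH\|\vp_{\I\om}'\|
\le CH\int_{z\ge h}\frac{\|f(\cdot,x')\|}{z^2}\D x'\le C\frac Hh\|f\|.
\]
Because $g\D\sigma=\D m$, we have
$\int\|E_\om\vp_{\I\om}\|^2\D\om\le C\|Uf\|_*^2$. So in both cases, for
$0<\delta\le1$,
\[
\int_{|\om|<\delta}\mu\|\vp_{\I\om}\|^2\D\om
\le C\|Uf\|_*^2+C\delta(H/h)^2\|f\|^2.
\]
For $|\om|\ge\delta$ we use $\mu\le C\delta^{-2}\om^2/\mu$ and
\eqref{eq:twosided}. Altogether,
\[
\|f\|^2\le C\delta^{-2}\|Uf\|_*^2+C\delta(H/h)^2\|f\|^2.
\]
Taking $\delta$ to be a small multiple of $(h/H)^2$ proves (b).
\end{proof}

For SAR with a bounded swath or a bounded offset, Theorem \ref{thm:stability}
and \eqref{eq:SAR} say that $\|Uf\|_*^2$ is comparable to
$\int|V_e|^2|x_2|^{-1}\D x_1\D x_2$ whenever this integral is finite. The weight
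corresponds to the factor $x_2$ in the determinant of the two projections
computed in \cite{KQ}.

The theorem also gives a reconstruction. Restrict $U$ to the rotation invariant
functions with support as in (b), and take its adjoint with respect to
$\|\cdot\|_*$. Then $U^*U$ is bounded above and below. For small $c>0$, the
series $c\sum_{n\ge0}(1-cU^*U)^nU^*Uf$ converges geometrically to $f$.

\subsection{Motion in arbitrary directions}

If the antennas move in opposite directions, backprojection produces artifacts
other than the mirror image \cite{AFKNQ1,AFKNQ2}. We now show that, among
motions with constant velocities, only the common midpoint motion has a larger
null space. We denote the parameter along the motion by $T$.

\begin{theorem}\label{thm:null}
Let $f$ be admissible.
\begin{enumerate}[(a)]
\item Let $a(T)$ and $b(T)$ be continuous on $\R$, with $a-b$ bounded and
$a(T)\to\pm\infty$ as $T\to\pm\infty$. Then $Ff(a(T),b(T),\cdot)=0$ for all $T$
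if and only if $\fs=0$.
\item Let $a=a_0+v_1T$ and $b=b_0+v_2T$, where $(v_1,v_2)\ne(0,0)$ and $T$
ranges over a nonempty open interval. If $v_1+v_2\ne0$, the data vanish if and
only if $\fs=0$. If $v_1+v_2=0$, they vanish if and only if $\fs$ is odd under
$x_1\mapsto a_0+b_0-x_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions on $\fs$ are sufficient, since $Ff=F\fs$ and the reflection in
(b) exchanges $r_a$ and $r_b$. Assume that the data vanish.

(a) Fix $\om\ne0$, and define $D$ and $Q$ using $\vp=\vp_{\I\om}$. Let
$|\A(T)|\le H$. By Proposition \ref{prop:segment}, $D$ vanishes on the closed
subset $\Sigma=\{(m(T),|\A(T)|)\}$ of the half-plane $\Pi=\{\A\ge0\}$. Let $G$
be the union of the components of $\Pi\setminus\Sigma$ other than the one
containing $\{\A>H\}$. The curve $\Sigma$ runs along the strip $0\le\A\le H$
from one end to the other, so every path in $\Pi$ from $\{\A=0\}$ to $\{\A>H\}$
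meets it. Hence $\{\A=0\}\subset G\cup\Sigma$.

Since $Q$ vanishes on $\Sigma$, the form $1_GQ$ is locally Lipschitz on $\Pi$.
It is closed in $G$. Its derivatives vanish almost everywhere outside $G$,
because a Lipschitz function has zero gradient almost everywhere on its zero
set. Take $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$. Stokes' theorem gives
\[
\om\int\chi(m/R)|\vp|^2\D m
=\frac1R\iint_G\chi'(m/R)\,\A\im(\bar DD_m)\D m\D\A.
\]
Both $D$ and $D_m$ are square integrable on the strip, since
$\vp,\vp'\in L^2$. Letting $R\to\infty$ shows that $\vp_{\I\om}=0$. This holds
for all $\om\ne0$, so $\fs=0$ by \eqref{eq:monoinv}.

(b) By \eqref{eq:segment}, $D_\nu$ is real analytic on $\R^2$. So it vanishes
along the motion for all $T\in\R$. If $v_1=v_2$, then
$j_{\I\om}(\A\xi)\wh{\vp_{\I\om}}(\xi)=0$, and $\fs=0$ by Lemma
\ref{lem:bessel} and \eqref{eq:monoinv}.

Otherwise shift $T$ so that $m=m_0+\beta T$ and $\A=\beta'T$, where
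$\beta=(v_1+v_2)/2$ and $\beta'\ne0$. Differentiating \eqref{eq:segment} $n$
times at $T=0$ gives
\[
\vp_\nu^{(n)}(m_0)\int_{-1}^1(\beta+\beta'v)^n(1-v^2)^{\nu-1/2}\D v=0.
\]
Let $\nu$ be real. Only even powers of $v$ contribute to the integral. If
$\beta\neq0$, all these contributions have the sign of $\beta^n$. So
$\vp_\nu=0$ for real $\nu$, and by analyticity for all $\nu$. Again $\fs=0$.

If $\beta=0$, the integral is positive for even $n$, so $\vp_\nu$ is odd about
$m_0$. Then \eqref{eq:phi} vanishes for the sum of $f$ and its reflection in the
plane $x_1=m_0$. Applying \eqref{eq:monoinv} to this sum shows that $\fs$ is
odd.
\end{proof}

\appendix
\section{}

This appendix contains the proofs of identity \eqref{eq:key} and of Lemma
\ref{lem:bessel}.

\subsection{The integral over the focal segment}

Write $x$ in the coordinates \eqref{eq:coords}, and put $c=\cos\theta$ and
$r=r_{m+\A v}$. Since $A^2-p^2=\A^2$,
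\[
r^2=(Ac-\A v)^2+p^2(1-c^2)=(Av-\A c)^2+p^2(1-v^2).
\]
This symmetry between $c$ and $v$ is a case of Ivory's theorem on confocal
quadrics. Set $y=(Av-\A c)/r$. Using $r\,\partial_vr=\A^2v-A\A c$, we find
\[
1-y^2=\frac{p^2(1-v^2)}{r^2},\qquad
\frac{\D y}{\D v}=\frac{p^2(A-\A cv)}{r^3}>0.
\]
Thus $v\mapsto y$ maps $[-1,1]$ onto itself, and
\begin{equation}\label{eq:sub}
\int_{-1}^1\frac{(1-v^2)^{\nu-1/2}}{r^{2\nu+2}}\D v
=p^{-2\nu-1}\int_{-1}^1\frac{(1-y^2)^{\nu-1/2}}{A-\A cv}\D y.
\end{equation}
Let $\kappa=(Av-\A c)/(A-\A cv)$. Since $r_ar_b=A^2-\A^2c^2$, we have
\[
\frac1{A-\A cv}=\frac{A+\A c\,\kappa}{r_ar_b},\qquad
1-\kappa^2=\frac{r_ar_b(1-v^2)}{(A-\A cv)^2}.
\]
The second identity gives
\[
\frac{\kappa}{\sqrt{1-\kappa^2}}
=\frac{Av-\A c}{\sqrt{r_ar_b(1-v^2)}}
=\frac p{\sqrt{r_ar_b}}\,\frac y{\sqrt{1-y^2}}.
\]
So $\kappa$ is an odd function of $y$, and the term containing $\kappa$
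contributes nothing to \eqref{eq:sub}. The remaining term is
$p^{-2\nu-1}N_\nu^{-1}A/(r_ar_b)$. Since $2A=r_a+r_b$, this proves
\eqref{eq:key}.

\subsection{Estimates for Bessel functions of imaginary order}

The function $W=y^{\I\om}j_{\I\om}(y)$ is a constant multiple of $J_{\I\om}(y)$,
so
\[
(y\partial_y)^2W+(\om^2+y^2)W=0.
\]
This is equivalent to $Y''+\lambda^2Y=0$. It also shows that $\im(\bar W\,yW')$
is constant. Letting $y\to0$, we see that the constant is $\om$. Hence $W$ has
no zeros for $y>0$.

Next,
\[
\frac{\D}{\D y}\Bigl(|W|^2+\frac{|yW'|^2}{\om^2+y^2}\Bigr)
=-\frac{2y\,|yW'|^2}{(\om^2+y^2)^2}\le0,
\]
and the expression in parentheses tends to $2$ as $y\to0$. Therefore
$|W|^2\le2$ and $|yW'|^2\le2(\om^2+y^2)$.

For $y\le\mu$ it follows that $|Y|^2\le2y$ and $|Y'|^2\le C\mu^2/y$. In this
range $\mu/y\le\lambda\le\sqrt2\,\mu/y$, so
$\lambda|Y|^2+\lambda^{-1}|Y'|^2\le C\mu$.

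For $y\ge\mu$ we have $1\le\lambda\le\sqrt2$. The quantity
$|Y'|^2+\lambda^2|Y|^2$ has derivative $(\lambda^2)'|Y|^2\le0$, so it is bounded
by its value at $y=\mu$, which is at most $C\mu$. This proves Lemma
\ref{lem:bessel}.

\end{document}
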